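\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{invariant}[theorem]{Invariant}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\key}{key}
\newcommand{\LIST}{\mathcal{L}}

\title{A Simpler Proof of Optimal-Time Move Structure Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A balanced move structure stores a permutation $\pi$ that rearranges $r$ intervals in $O(r)$ words, and follows it in constant time per step. Brown, Sanaullah, Zhang, and Langmead recently proved that such a structure can be built in $O(r)$ time and space. Their algorithm sweeps two linked lists, and must keep the swept prefix balanced and its predecessor pointers correct. We give a proof that needs neither the sweep nor the predecessor pointers. It rests on one rule: when an interval and its image both need splitting, use whichever split lies nearer to the start. Both new boundaries are then found by short walks in a single list, whatever the state of the rest of that list. We obtain the same guarantees: for every integer $\alpha\geq 2$, the result is $\alpha$-balanced for both $\pi$ and $\pi^{-1}$ and has at most $2r/(\alpha-1)$ additional intervals.
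\end{abstract}

\section{Introduction}

The \textit{move structure} of Nishimoto and Tabei~\cite{nt} is a compressed representation of a permutation $\pi$ of $[0,n)$ that acts by translation on each of $r$ intervals. From a position and the interval that holds it, the structure finds the image of the position and the interval that holds the image. This takes constant time once the intervals have been \textit{balanced}, that is, subdivided until the image of each one meets only a few of them.

The main examples come from text indexing. If the Burrows-Wheeler transform (BWT) of a text has $r$ runs, then the associated permutations $\mathrm{LF}$ and $\phi$ and their inverses consist of $O(r)$ intervals. Move structures for them underlie several indexes for repetitive collections~\cite{nt,bgr,bfn,fn}. Balancing originally took $O(r\log r)$ time. Brown, Sanaullah, Zhang, and Langmead~\cite{bszl} reduced this to $O(r)$, and applied the result to compute the longest common prefix (LCP) array from a run-length encoded BWT in $O(n)$ time and $O(r)$ working space.

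In this paper, we give a shorter proof of their construction theorem, with the same bounds on time, space, balance, and number of intervals. A split of an interval must be repeated at the same offset in its image or preimage, and the difficulty is to locate this second point among the existing boundaries. The earlier algorithms maintain search trees or predecessor pointers for this purpose. We instead choose the offset so that there are few boundaries to pass on either side.

\section{Preliminaries}

\subsection{Notation}

Intervals consist of integers. A set $A$ of integers is identified with its sorted array, indexed from $0$, and $A.\rank(i)$ is the index of its largest element that is at most $i$. The model is a word RAM with $\Theta(\log n)$-bit words, and space is counted in words.

\subsection{Move Structure}

Let $\pi$ be a permutation of $[0,n)$. The sorted array $P[0..r]$ consists of $0$, $n$, and all $i\in[1,n)$ with $\pi(i)\neq\pi(i-1)+1$. A \textit{refinement} is a set $P'$ with $P\subseteq P'\subseteq[0,n]$, and we associate with it the set $Q'=\pi(P'\setminus\{n\})\cup\{n\}$. Consecutive elements $a<b$ of $P'$ delimit an \textit{input interval} $[a,b)$, and consecutive elements of $Q'$ likewise delimit an \textit{output interval}. Since $P'\supseteq P$, the permutation translates each input interval onto an output interval.

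The \textit{move structure} of a refinement with $r'$ input intervals stores $P'$ together with
\[
P'_\pi[j]=\pi(P'[j]) \qquad\text{and}\qquad P'_{\mathrm r}[j]=P'.\rank(P'_\pi[j]), \qquad 0\leq j<r'.
\]
A \textit{move query} supplies $i\in[0,n)$ and $j=P'.\rank(i)$, and asks for $\pi(i)$ and $P'.\rank(\pi(i))$. The first answer is $P'_\pi[j]+i-P'[j]$. The second is found by scanning $P'$ forward from index $P'_{\mathrm r}[j]$.

\subsubsection{Balancing}

This scan advances only over elements of $P'$ that lie strictly inside one output interval. It therefore takes $O(\alpha)$ time under the following condition, due to Nishimoto and Tabei~\cite{nt} and parameterized by Brown, Gagie, and Rossi~\cite{bgr}.

\begin{definition}
Let $\alpha\geq2$ be an integer. A refinement, or its move structure, is \textit{$\alpha$-balanced for $\pi$} if $|(a,b)\cap P'|<2\alpha$ for every output interval $[a,b)$. It is \textit{$\alpha$-balanced for $\pi^{-1}$} if $|(a,b)\cap Q'|<2\alpha$ for every input interval $[a,b)$.
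\end{definition}

\subsubsection{Construction}

As in~\cite{bszl}, the input consists of $P$, the values $P_\pi[j]=\pi(P[j])$ for $0\leq j<r$, and the permutation $\tau$ for which $\tau(j)$ is the index of $P_\pi[j]$ when these values are sorted.

Nishimoto and Tabei~\cite{nt} and Bertram, Fischer, and Nalbach~\cite{bfn} locate new boundaries with search trees, in $O(r\log r)$ total time. Brown et al.~\cite{bszl} keep $P'$ and $Q'$ in two linked lists, where each node points to its predecessor in the other list. They balance both lists in a left-to-right sweep. An insertion behind the sweep triggers pointer repairs and recursive rebalancing, the repairs for an insertion ahead of it are deferred, and a case analysis shows that the sweep can always advance.

From~\cite{bszl} we retain the use of linked lists, the idea of balancing $\pi$ and $\pi^{-1}$ together, and the potential function that counts the splits. That function is their two-sided version of one that Gagie~\cite{gagie} credits to Alhadi. Two-sided balancing also appears in a dynamic structure of Nishimoto, Kanda, and Tabei~\cite{nkt}. The closest precedent we know for our splitting rule and worklist is the fractional cascading construction of Chazelle and Guibas~\cite{cg}, which queues overfull gaps between two catalogs and cuts each one after merging its two sides. The proof below does not invoke any of these results.

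\section{Simple Move Structure Balancing}

Fix $\alpha\geq2$. Color the input boundaries red and the output boundaries blue, and merge them into one sorted list. It suffices to split intervals until this list has no $2\alpha$ consecutive nodes of one color. We will cut such a stretch after its $\alpha$-th node. The matching cut, in the image or preimage, is expensive to reach only if a long stretch must be crossed there. In that case the other side offers a cut at a smaller offset, and we make that cut instead.

\subsection{Linked List}

\begin{definition}
A \textit{list} $\LIST$ of a refinement $P'$ has a red node with key $p$ for each $p\in P'\setminus\{n\}$ and a blue node with key $q$ for each $q\in Q'\setminus\{n\}$. The nodes are doubly linked in order of their keys, with ties ordered arbitrarily. The red node with key $p$ and the blue node with key $\pi(p)$ are \textit{mates} and point to each other. We write $\bar v$ for the mate of $v$.

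The \textit{block} $B(v)$ is the sequence of nodes after $v$ and before the next node of the same color as $v$, or up to the end of $\LIST$ if there is none. The node $v$ is \textit{heavy} if $|B(v)|\geq2\alpha$.
\end{definition}

Blocks are pairwise disjoint and are not stored. Each red node starts an input interval, each blue node starts an output interval, and mates start intervals of equal length. If $v$ starts $[a,b)$, then the nodes of $B(v)$ have distinct keys in $[a,b]$, and they include every node of the other color with key in $(a,b)$. Hence, \emph{if no node is heavy, the refinement is $\alpha$-balanced for both $\pi$ and $\pi^{-1}$.}

\begin{lemma}\label{lem:init}
From $P$, $P_\pi$, and $\tau$, a list $\LIST$ of $P$ and a stack $S$ of its heavy nodes can be built in $O(r)$ time. The stack has at most $r/\alpha$ entries.
\end{lemma}
\begin{proof}
Create the $r$ pairs of mates, put the blue nodes in order using $\tau$, and merge them with the red nodes. One pass measures all blocks. The blocks are disjoint and there are $2r$ nodes, so at most $2r/(2\alpha)$ nodes are heavy.
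\end{proof}

\subsection{Balancing Algorithm}

Define the \textit{offset} of a node $v$ by
\[
\delta(v)=
\begin{cases}
\key(\text{the $\alpha$-th node of }B(v))-\key(v) & \text{if $v$ is heavy,}\\
\infty & \text{otherwise.}
\end{cases}
\]
It can be computed by reading at most $2\alpha$ nodes after $v$.

The algorithm starts from Lemma~\ref{lem:init}. While $S$ is nonempty, it pops a node $v$ and, if $v$ is heavy, performs the following \textit{split}. Figure~\ref{fig:example} gives an example.
\begin{enumerate}[itemsep=2pt]
\item Let $u$ be whichever of $v$ and $\bar v$ has the smaller offset (either one in a tie), and let $d=\delta(u)$.
\item Directly after the $\alpha$-th node of $B(u)$, insert a node $x$ with the color of $u$ and key $\key(u)+d$.
\item Walk forward from $\bar u$ to the last node with key less than $\key(\bar u)+d$. Directly after it, insert a node $y$ with the color of $\bar u$ and key $\key(\bar u)+d$. Make $x$ and $y$ mates.
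\item Push $v$, $x$, and $y$. Walk backward from $y$ for at most $2\alpha$ nodes, and push the first node met whose color differs from that of $y$, if there is one.
\end{enumerate}
A node may appear on $S$ more than once.

\begin{figure}[ht]
\[
\begin{array}{l}
p_0\ q_0\ q_4\ q_5\ q_6\ q_7\ p_8\ q_8\ p_9\ p_{10}\ p_{11}\ p_{12}\\[4pt]
p_0\ q_0\ \boxed{p_2}\ q_4\ q_5\ q_6\ q_7\ p_8\ q_8\ p_9\ p_{10}\ \boxed{q_{10}}\ p_{11}\ p_{12}\\[4pt]
p_0\ q_0\ p_2\ q_4\ q_5\ \boxed{p_5}\ q_6\ q_7\ p_8\ q_8\ p_9\ p_{10}\ q_{10}\ p_{11}\ p_{12}\ \boxed{q_{13}}
\end{array}
\]
\caption{Successive lists for $\alpha=2$, $P=(0,8,9,10,11,12,16)$, and $P_\pi=(8,7,6,5,4,0)$. Here $p_i$ is red and $q_i$ is blue, each with key $i$. The mates $p_0$ and $q_8$ are both heavy, with offsets $4$ and $2$, so the first split uses $d=2$. The new node $p_2$ is heavy and its mate is not, so the second split uses $d=\delta(p_2)=3$.}
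\label{fig:example}
\end{figure}

\subsubsection{Balancing Step}

\begin{lemma}\label{lem:split}
A split takes $O(\alpha)$ time and turns $\LIST$ into a list of a refinement with one more input interval. The only changes to blocks are the following.
\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
\item In Step 2, $u$ keeps the first $\alpha$ nodes of its block and $x$ receives the rest. The block of the node just before $x$ changes from empty to $\{x\}$.
\item In Step 3, the block of $\bar u$ is divided between $\bar u$ and $y$. Also, $y$ joins $B(z)$, where $z$ is the nearest node before $y$ whose color differs from that of $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\delta(u)\leq\delta(v)<\infty$, the node $u$ is heavy. As $2\leq\alpha<|B(u)|$, the $\alpha$-th node of $B(u)$ is neither its first nor its last, so its key lies strictly inside the interval started by $u$. Thus $0<d<\ell$, where $\ell$ is the common length of the intervals started by $u$ and $\bar u$. The keys of $x$ and $y$ are therefore new for their colors and correspond under $\pi$. Both insertions keep $\LIST$ sorted, so it remains a list of a refinement.

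A new node divides the block of the nearest earlier node of its own color, joins the block of the nearest earlier node of the other color, and affects no other block. These two nodes exist because each color has a node with key $0$. This gives (b). It also gives (a), since $x$ is placed between the $\alpha$-th and $(\alpha+1)$-th nodes of $B(u)$.

For the time bound, only the forward walk in Step 3 needs an argument. Apart from possibly $x$, it advances over those nodes of the original block $B(\bar u)$ whose keys are less than $\key(\bar u)+d$. If $\bar u$ was not heavy, there are fewer than $2\alpha$ of them. If $\bar u$ was heavy, there are fewer than $\alpha$, because by Step 1 the $\alpha$-th node of its block has key $\key(\bar u)+\delta(\bar u)\geq\key(\bar u)+d$.
\end{proof}

\subsubsection{Update Step}

Step 4 updates the stack so that no heavy node is overlooked.

\begin{invariant}\label{inv:stack}
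Between iterations, every heavy node is on $S$.
\end{invariant}
\begin{proof}
This holds initially, and the popped node $v$ is pushed again if it was heavy. By Lemma~\ref{lem:split}, only $x$ can become heavy in Step 2, and only $y$ and $z$ can become heavy in Step 3. Both $x$ and $y$ are pushed. If $z$ becomes heavy in Step 3, then $B(z)$ has exactly $2\alpha$ nodes and contains $y$, so the backward walk reaches $z$ and pushes it.
\end{proof}

\subsection{Final Result}

We count the splits with the potential function of~\cite{gagie,bszl}, applied to blocks.

\begin{lemma}\label{lem:count}
The algorithm performs at most $2r/(\alpha-1)$ splits.
\end{lemma}
\begin{proof}
Let $\Phi=\sum_{v\in\LIST}\max(0,|B(v)|-\alpha)$. Then $\Phi\geq0$ always, and $\Phi\leq2r$ initially because the blocks are disjoint. Consider a split in which $|B(u)|=w\geq2\alpha$. Change (a) of Lemma~\ref{lem:split} replaces a term $w-\alpha$ by the terms $0$ and $w-2\alpha$, while the block $\{x\}$ contributes nothing. It thus lowers $\Phi$ by $\alpha$. In change (b), dividing a block cannot raise $\Phi$, and adding one node to a block raises it by at most $1$. Every split therefore lowers $\Phi$ by at least $\alpha-1$.
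\end{proof}

\begin{theorem}[Brown, Sanaullah, Zhang, and Langmead~\cite{bszl}]\label{thm:main}
Let $\pi$ be a permutation with $r$ intervals, presented by $P$, $P_\pi$, and $\tau$, and let $\alpha\geq2$ be an integer. In $O(r)$ time and space, with constants independent of $\alpha$, one can build a move structure for $\pi$ that has at most $\frac{\alpha+1}{\alpha-1}\,r$ input intervals and is $\alpha$-balanced for both $\pi$ and $\pi^{-1}$. For fixed $\alpha$, it answers move queries in $O(1)$ time.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:count}, the algorithm makes $s\leq2r/(\alpha-1)$ splits. The stack starts with at most $r/\alpha$ entries and each split pushes at most four, so there are at most $r/\alpha+4s$ iterations. Each takes $O(\alpha)$ time by Lemma~\ref{lem:split}. Since $\alpha s\leq4r$, the total time and space, including initialization, are $O(r+\alpha s)=O(r)$. At the end $S$ is empty, so no node is heavy by Invariant~\ref{inv:stack}. The final refinement is thus $\alpha$-balanced in both directions, and it has $r+s\leq\frac{\alpha+1}{\alpha-1}\,r$ input intervals.

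To write out the arrays, number the red nodes in order from $0$. In one pass, label each blue node with the rank of its key in $P'$. This is the number of the next node if that node has the same key, and otherwise the number of the nearest earlier red node. For red node number $j$, its key is $P'[j]$, its mate's key is $P'_\pi[j]$, and its mate's label is $P'_{\mathrm r}[j]$. Finally, append $n$ to $P'$. All of this takes $O(r)$ time.
\end{proof}

These time and space bounds are optimal, since the output has at least $r$ entries.

\begin{corollary}
The same execution yields an $\alpha$-balanced move structure for $\pi^{-1}$ within the same bounds.
\end{corollary}
\begin{proof}
Exchange the two colors when writing out the arrays.
\end{proof}

\section{Conclusion}

Linear-time balancing needs only a sorted list and a stack. Taking the smaller of the two offsets makes every split cost $O(\alpha)$ time, however unbalanced the surrounding list is, and every split lowers a potential of at most $2r$ by at least $\alpha-1$. The applications in~\cite{bszl} to $\mathrm{LF}$, $\phi$, their inverses, and the LCP array use only the statement of Theorem~\ref{thm:main}, so this construction can be substituted in each of them. We have not implemented it, and its practical speed relative to the sweep of~\cite{bszl} remains to be measured.

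\begin{thebibliography}{9}

\bibitem{bfn}
N.~Bertram, J.~Fischer, and L.~Nalbach,
\textit{Move-r: Optimizing the r-index},
in Proc. Symposium on Experimental Algorithms (SEA), 2024.

\bibitem{bgr}
N.~K. Brown, T.~Gagie, and M.~Rossi,
\textit{RLBWT tricks},
in Proc. Symposium on Experimental Algorithms (SEA), 2022.

\bibitem{bszl}
N.~K. Brown, A.~Sanaullah, S.~Zhang, and B.~Langmead,
\textit{Optimal-time move structure construction},
arXiv:2603.22147, 2026.

\bibitem{cg}
B.~Chazelle and L.~J. Guibas,
\textit{Fractional cascading: I. A data structuring technique},
Algorithmica, 1 (1986), pp.~133--162.

\bibitem{fn}
J.~Fischer and L.~Nalbach,
\textit{Move-rb: Faster bi-directional r-indexes and approximate pattern matching},
arXiv:2609.30089, 2026.

\bibitem{gagie}
T.~Gagie,
\textit{Merging RLBWTs adaptively},
in Proc. Symposium on Combinatorial Pattern Matching (CPM), 2026. arXiv:2511.16953.

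\bibitem{nkt}
T.~Nishimoto, S.~Kanda, and Y.~Tabei,
\textit{An optimal-time RLBWT construction in BWT-runs bounded space},
in Proc. International Colloquium on Automata, Languages, and Programming (ICALP), 2022. arXiv:2202.07885.

\bibitem{nt}
T.~Nishimoto and Y.~Tabei,
\textit{Optimal-time queries on BWT-runs compressed indexes},
in Proc. International Colloquium on Automata, Languages, and Programming (ICALP), 2021. arXiv:2006.05104.

\end{thebibliography}

\end{document}
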